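\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\a{{\mathfrak a}}
\def\g{{\mathfrak g}}
\def\k{{\mathfrak k}}
\def\p{{\mathfrak p}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\W{{\mathcal W}}
\def\e{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Exp}{Exp}
\numberwithin{equation}{section}

\begin{document}
\title[Harmonic maps into the complex crown]
{Harmonic maps into the complex crown and their convexity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem for harmonic maps into a Riemannian
symmetric space of non-compact type remains uniquely solvable when the
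boundary values range over the complex crown. The solutions obey a sharp
convexity theorem, of which the theorem of Gindikin--Kr\"otz is a limiting
case. Real slices of the crown give existence and uniqueness on explicit
domains in all semisimple pseudo-Riemannian symmetric spaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/K$ be a Riemannian symmetric space of non-compact type with base
point $o$, and let $\Xi=G\exp(i\Omega).o$ be its complex crown in
$X_\C=G_\C/K_\C$. A point $z=g\exp(iY).o$ of $\Xi$ determines $Y$ up to the
Weyl group $\W$. Write $y(z)$ for the representative in the closed chamber
$\a^+$. Let $M$ be a compact connected Riemannian manifold with non-empty
smooth boundary, and let $\nu_p$ be the harmonic measure of an interior point
$p$. We prove that \emph{every continuous map $\varphi:\partial M\to\Xi$ has
exactly one harmonic extension $u_\varphi:M\to\Xi$}. This extension depends
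holomorphically on $\varphi$, and for every continuous
$\eta:\partial M\to\Omega\cap\a^+$ one has
\begin{equation}\label{main}
\overline{\{y(u_\varphi(p)):\ y\circ\varphi=\eta\}}
=\a^+\cap\conv\Big(\W.\int_{\partial M}\eta\,d\nu_p\Big).
\end{equation}
Harmonicity refers to the holomorphic Levi-Civita connection of $X_\C$. No
smallness is required of $\varphi$, and uniqueness fails as soon as $\Omega$
is enlarged.

\par The crown is known as the natural domain of linear harmonic analysis on
$X$. By Kr\"otz and Stanton \cite{KS}, all joint eigenfunctions of the
invariant differential operators extend to it. The underlying geometric fact
is the complex convexity theorem for the Iwasawa projection,
\begin{equation}\label{cct}
\Im\log\tilde a(K\exp(iY).o)=\conv(\W.Y)\qquad(Y\in\Omega),
\end{equation}
where the inclusion $\subseteq$ is due to Gindikin and Kr\"otz \cite{GK} and
the equality to Kr\"otz and Otto \cite{KO}. Our result shows that the same
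domain and the same polytopes govern the basic non-linear equation attached to
$X$. The theorem of \cite{GK} is recovered when $M$ is an interval and one
boundary value tends to infinity.

\par We mention two consequences in real geometry. First, let the boundary
values of a harmonic map into $X$ move along geodesics
$t\mapsto g(b)\exp(tY(b)).o$ with $\|\ad Y(b)\|\le1$. Then the solution is
holomorphic in the strip $|\Im t|<\pi/2$, whatever the group, the manifold $M$
and the energy may be. Secondly, the Dirichlet problem is uniquely solvable in
each real slice of $\Xi$. Among these slices are the static patch of de Sitter
space and the Cauchy development of a spacelike hyperplane in anti-de Sitter
space.

\par The slice $X$ itself is classical \cite{Ha,HKW}, and we use that case.
Another slice is the open hemisphere, where existence is due to Hildebrandt,
Kaul and Widman \cite{HKW} and uniqueness to J\"ager and Kaul \cite{JK}. For
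indefinite targets such as $X_\C$ the energy is not bounded below, so it
cannot be minimized. Regularity for such targets is studied in \cite{He,Z}.
Complex harmonic maps into holomorphic Riemannian symmetric spaces were
introduced into higher Teichm\"uller theory by El Emam and Sagman \cite{ES}.
The closest precursors of our continuation theorem that we know concern
matrices: Drury \cite{D} extended the geometric mean to matrices with positive
definite real part, and P\'alfia \cite{P} continued the Karcher mean by means
of operator monotonicity. No such order is available for general $G$.

\par The proof has three steps. We first show that $\Xi$ carries many
geodesically convex functions. They make a certain holomorphic map proper, and
counting its degree produces a holomorphic barycenter $\Xi^\ell\to\Xi$. Next
we approximate harmonic maps by iterated barycenters, an idea which for real
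targets goes back to Kendall, Jost and Sturm \cite{Ke,J,St2}. Finally, every
$\varphi$ lies on a holomorphic strip of boundary maps which is real along the
real axis. Vitali's theorem and the two-constants theorem then carry
convergence and regularity from $X$ over to $\Xi$.

\section{Notation and basic facts}

We collect here what is needed about the crown, its connection, and harmonic
maps into $X$.

\subsection{The complex crown}
Let $\g=\k+\p$ be a Cartan decomposition of a real semisimple Lie algebra,
with involution $\theta$ and Killing form $B$. Put $|Z|^2=-B(Z,\theta Z)$. Let
$G_\C$ be the simply connected group with Lie algebra $\g_\C$, and let
$G,K,K_\C$ be the analytic subgroups for $\g,\k,\k_\C$. The distance on
$X=G/K$ is denoted by $d$.

Fix a maximal abelian subspace $\a\subseteq\p$, positive roots $\Sigma^+$, the
closed chamber $\a^+$, and the Iwasawa decomposition $G=NAK$. We have
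$\p=\a\oplus\bigoplus_{\alpha\in\Sigma^+}\p_\alpha$ with
$\p_\alpha=\p\cap(\g^\alpha+\g^{-\alpha})$, and we write
$U=U_0+\sum U_\alpha$ accordingly. For $Y\in\p$ let $Y^+$ be its
$K$-conjugate in $\a^+$, and let $\|Y\|$ be the operator norm of $\ad Y$.

For $H,H'\in\a^+$ we write $H\preceq H'$ if $H\in\conv(\W.H')$. This holds if
and only if $B(H,L)\le B(H',L)$ for all $L\in\a^+$. Moreover
\begin{equation}\label{kostant}
B(Y^+,L)=\max_{k\in K}B(\Ad(k)Y,L)\qquad(Y\in\p,\ L\in\a^+),
\end{equation}
so that the left hand side is convex in $Y$ (cf.\ \cite{Ko}).

Set $\hat\Omega=\{Y\in\p:\|Y\|<\pi/2\}$ and $\Omega=\hat\Omega\cap\a$.
According to \cite{AG}, the map
$$G\times_K\hat\Omega\to X_\C,\qquad [g,Y]\mapsto g\exp(iY).o$$
is a diffeomorphism onto an open set, the crown $\Xi$. For $z=g\exp(iY).o$ and
$\zeta\in\C$ we may therefore define
$$\pr(z)=g.o,\qquad y(z)=Y^+,\qquad z^\zeta=g\exp(\zeta Y).o .$$
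Thus $z^i=z$, and $z^t\in X$ for $t\in\R$. For $0<r<\pi/2$ put
$\Xi_r=\{z\in\Xi:\|y(z)\|\le r\}$. The map $\pr$ is proper on $\Xi_r$. If
$C\subseteq\Xi$ is compact, then there are $b>1$ and $r<\pi/2$ with
\begin{equation}\label{strip}
z^\zeta\in\Xi_r\qquad\text{for all } z\in C \text{ and }
\zeta\in D=\{\zeta\in\C:|\Im\zeta|<b\}.
\end{equation}

The Iwasawa projection $na.o\mapsto\log a$ extends to a holomorphic map
$\log\tilde a:\Xi\to\a_\C$ (cf.\ \cite{KO}). It enters only in Section 5.

\subsection{The connection}
The Stein manifold $X_\C$ carries a canonical connection $\nabla$, the
Levi-Civita connection of $B$. It is holomorphic, torsion free and
$G_\C$-invariant. Its geodesics are the curves $t\mapsto g\exp(tV).o$ with
$g\in G_\C$ and $V\in\p_\C$, and $X$ is totally geodesic. Geodesics will
always have a real parameter. We write $\gamma_V(t)=\Exp(tV)$ for the geodesic
with initial vector $V$. A function is called \emph{convex} if it is convex
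along geodesics.

A smooth map $u$ from a Riemannian manifold to $X_\C$ is \emph{harmonic} if
${\rm tr}\,\nabla du=0$. In holomorphic coordinates this reads
\begin{equation}\label{tension}
\Delta u^a+\sum_{b,c}\Gamma^a_{bc}(u)\langle du^b,du^c\rangle=0,
\end{equation}
with holomorphic $\Gamma^a_{bc}$ and a complex bilinear bracket. If $F$ is
smooth and convex, then $F\circ u$ is subharmonic.

Let $Z^*$ be the vector field on $X_\C$ induced by $Z\in\g_\C$. At a point
$z=g.o$ identify $T_zX_\C$ with $\p_\C$ by means of $g$, and decompose
$\Ad(g^{-1})Z=Z_1+Z_2\in\k_\C+\p_\C$. Then
\begin{equation}\label{killing}
Z^*_z=Z_2,\qquad \nabla_VZ^*=[Z_1,V]\qquad(V\in\p_\C).
\end{equation}

\subsection{Harmonic maps and barycenters in $X$}
From now on $M$ is a compact connected Riemannian manifold of dimension
$n\geq 1$ with non-empty smooth boundary. A \emph{harmonic extension} of a map
$\varphi$ on $\partial M$ is a continuous extension to $M$ which is smooth and
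harmonic in the interior. Since $X$ is a Hadamard manifold, the following
facts are available.

\begin{itemize}
\item[(H1)] Every continuous $\varphi:\partial M\to X$ has a unique harmonic
extension $u_\varphi:M\to X$. It is smooth on $M$ if $\varphi$ is smooth
(\cite{Ha,HKW}; for continuous data see also \cite[Proposition 4.3]{BH}).
\item[(H2)] The distance between two harmonic maps into $X$ is subharmonic
\cite{SY}. Hence
$d(u_\varphi(p),u_\psi(p))\le\int d(\varphi,\psi)\,d\nu_p$.
\item[(H3)] Harmonic maps into a fixed bounded subset of $X$ have uniformly
bounded derivatives of each order on compact subsets of the interior. This
follows from the gradient estimate of \cite{Ch} and elliptic regularity.
\item[(H4)] Let $c_1,\dots,c_\ell>0$ have sum $1$. For $x\in X^\ell$ there is
a unique point $m(x)\in X$ with $\sum c_j\Exp_{m(x)}^{-1}(x_j)=0$. It
satisfies $d(m(x),m(x'))\le\sum c_jd(x_j,x_j')$ (cf.\ \cite{St}).
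\end{itemize}

\section{Barycenters in the complex crown}

Our aim in this section is to continue the map $m$ of (H4) to $\Xi^\ell$. We
need convex functions of two kinds. The $G$-invariant ones keep geodesics away
from $\partial\Xi$, and a further one keeps them from escaping along $X$.

\subsection{Convex functions}
At a point $z=\exp(iY).o$ with $Y\in\hat\Omega$ we identify $T_z\Xi$ with
$\p_\C$ by means of $\exp(iY)$. We write $V=V'+iV''$ with $V',V''\in\p$, and
abbreviate $\Lambda=\ad Y$. For $Z\in\g$ we have
$$\Ad(\exp(-iY))Z=\cos(\Lambda)Z-i\sin(\Lambda)Z .$$
Hence (\ref{killing}) gives, for $U\in\p$ and $Z=\cos(\Lambda)^{-1}U\in\p$,
\begin{equation}\label{real}
Z_z^*=U,\qquad\nabla_VZ^*=-i[\tan(\Lambda)U,V].
\end{equation}
If $Y\in\Omega$ is regular and $U\in\p$ is orthogonal to $\a$, then
$Z=-\sin(\Lambda)^{-1}U\in\k$ is defined, and
\begin{equation}\label{imag}
Z_z^*=iU,\qquad\nabla_VZ^*=-[\cot(\Lambda)U,V].
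\end{equation}

The next computation refines that of the Levi form in \cite{BHH}.

\begin{lemma}\label{hess}
If $f$ is a $K$-invariant convex function on $\p$, then $f\circ y$ is convex
on $\Xi$. For $q=\frac12|y|^2$ and $\|Y\|\le r<\pi/2$ one has at $\exp(iY).o$
\begin{equation}\label{hq}
\nabla dq(V,V)\ge|[Y,V']|^2+r\cot(r)\,|V''|^2 .
\end{equation}
\end{lemma}

\begin{proof}
After convolution with radial mollifiers we may assume that $f$ is smooth.
Then $F=f\circ y$ is smooth and $G$-invariant, since $F(g\exp(iY).o)=f(Y)$. By
continuity it suffices to consider regular $Y\in\Omega$.

The gradient $H$ of $f$ at $Y$ lies in $\a$. By (\ref{real}) and (\ref{imag})
the $G$-orbit of $z$ has tangent space $\p+i\sum\p_\alpha$, and so
$dF(V)=B(V'',H)$. Differentiation of $dF(Z^*)=0$ gives
$\nabla dF(V,Z^*)=-dF(\nabla_VZ^*)$ for $Z\in\g$. Therefore
\begin{align*}
\nabla dF(V,U)&=B([\tan(\Lambda)U,V'],H)
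=\sum_{\alpha\in\Sigma^+}\alpha(H)\tan\alpha(Y)\,B(U_\alpha,V'_\alpha),\\
\nabla dF(V,iU)&=B([\cot(\Lambda)U,V''],H)
=\sum_{\alpha\in\Sigma^+}\alpha(H)\cot\alpha(Y)\,B(U_\alpha,V''_\alpha),
\end{align*}
where $U\perp\a$ in the second line. On $i\a$ the Hessian of $F$ is that of
$f$, because the curves $\exp(i(Y+tU)).o$ with $U\in\a$ are geodesics.
Altogether
$$\nabla dF(V,V)=d^2f(V_0'',V_0'')+\sum_{\alpha\in\Sigma^+}\alpha(H)
\big(\tan\alpha(Y)\,|V'_\alpha|^2+\cot\alpha(Y)\,|V''_\alpha|^2\big).$$
As $f$ is convex and invariant under the reflection in $\alpha$, we have
$\alpha(H)\alpha(Y)\ge0$. Since $|\alpha(Y)|<\pi/2$, all terms are
non-negative. For $F=q$ we have $H=Y$, and (\ref{hq}) follows from
$x\tan x\ge x^2$ and $x\cot x\ge r\cot r$ for $|x|\le r$.
\end{proof}

\begin{lemma}\label{psi}
For each $r<\pi/2$ there is a smooth function $\Psi$ on $\Xi$ which attains
its minimum only at $o$, is proper on $\Xi_r$, and has positive definite
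Hessian at all points of $\Xi_r$.
\end{lemma}

\begin{proof}
We compute the second fundamental form of $\pr$ at $z=\exp(iY).o$. The fiber
$\exp(i\hat\Omega).o$ is open in the orbit of $o$ under the compact real form
of $G_\C$. Hence it is totally geodesic with tangent space $i\p$, and
$\nabla d\pr$ vanishes on $i\p\times i\p$.

For $Z\in\g$ we have $d\pr(Z^*)=Z^*\circ\pr$. Together with (\ref{real}) this
gives $d\pr(V)=\cos(\Lambda)^{-1}V'$. Now differentiate the same identity for
$Z\in\p$. Since $\nabla Z^*$ vanishes at $o$, we obtain
$$\nabla d\pr(V,U)=d\pr(i[\tan(\Lambda)U,V])
=-\cos(\Lambda)^{-1}[\tan(\Lambda)U,V'']\qquad(U\in\p).$$
Consequently
$$\nabla d\pr(V,V)=-2\cos(\Lambda)^{-1}[\tan(\Lambda)V',V''] .$$
For $\|Y\|\le r$ this is bounded by a constant times $|[Y,V']|\,|V''|$. By
(\ref{hq}) and $G$-invariance there is a constant $C_r$ with
$|\nabla d\pr(V,V)|\le C_r\nabla dq(V,V)$ on $\Xi_r$.

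The function $\rho=(1+d(o,\cdot)^2)^{1/2}$ on the Hadamard manifold $X$ is
smooth and proper, with $|d\rho|\le1$ and positive definite Hessian. Put
$\Psi=\rho\circ\pr+(C_r+1)q$. On $\Xi_r$ we find
$$\nabla d\Psi(V,V)\ge\nabla d\rho(d\pr(V),d\pr(V))+\nabla dq(V,V).$$
The first term is positive if $V'\ne0$, and the second if $V''\neq0$. The
other assertions are clear.
\end{proof}

\begin{lemma}\label{speed}
Let $C\subseteq\Xi$ be compact. Then the set of tangent vectors $V$ with
$\gamma_V([0,1])\subseteq C$ is compact.
\end{lemma}

\begin{proof}
The set is closed. Choose $r$ with $C\subseteq\Xi_r$, take $\Psi$ from Lemma
\ref{psi}, and fix an auxiliary Riemannian metric. If the set were unbounded,
a limit of normalized vectors would give a non-constant geodesic $\gamma$ with
$\gamma([0,\infty[)\subseteq C$. The bounded convex function $\Psi\circ\gamma$
then has a limit at infinity.

Choose $t_j\to\infty$ such that the unit vectors
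$\dot\gamma(t_j)/|\dot\gamma(t_j)|$ converge to some $V$. For $s\ge0$ the
point $\gamma_V(s)$ is the limit of $\gamma(t_j+s/|\dot\gamma(t_j)|)$. Hence
$\gamma_V$ stays in $C$ and $\Psi\circ\gamma_V$ is constant for $s\geq 0$.
This contradicts $\nabla d\Psi(V,V)>0$.
\end{proof}

\subsection{Normal families}
By (\ref{hq}) we have $\nabla dq(V,V)+\nabla dq(iV,iV)>0$ for $V\ne0$. Thus
$q$ is a bounded strictly plurisubharmonic function. A manifold with such a
function is Kobayashi hyperbolic \cite{Si}; for $\Xi$ this is well known
\cite{FH}. We write $d_\Xi$ for the Kobayashi distance. It is $G$-invariant
and locally Lipschitz, and it induces the topology of $\Xi$.

\begin{lemma}\label{vitali}
Let $S$ be a connected complex manifold and let $F_j:S\to\Xi_r$ be
holomorphic maps, where $r<\pi/2$.
\begin{enumerate}
\item[(i)] If the sequence $F_j(s_0)$ is relatively compact for one
$s_0\in S$, then a subsequence of $F_j$ converges locally uniformly to a
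holomorphic map $S\to\Xi_r$.
\item[(ii)] If $S=D$ is a strip as in {\rm(\ref{strip})} and $F_j(t)$
converges for all $t\in\R$, then $F_j$ converges locally uniformly on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Holomorphic maps do not increase Kobayashi distances, so the $F_j$ are
equicontinuous for $d_\Xi$. As $\Xi_r$ is compact modulo $G$, there is a
$\delta>0$ such that $z\in\Xi_r$ and $d_\Xi(z,z')<\delta$ imply
$d(\pr z,\pr z')<1$. Joining $s_0$ to $s$ by a finite chain of nearby points,
we see that $\pr F_j(s)$ is bounded for each $s\in S$. Since $\pr$ is proper
on $\Xi_r$, (i) follows from the Arzel\`a--Ascoli theorem. In (ii) any two
subsequential limits agree on $\R$, and hence on $D$.
\end{proof}

\subsection{The holomorphic barycenter}
Fix weights $c_1,\dots,c_\ell>0$ with sum $1$. Let $\mathcal G$ be the set of
all $(z;V_1,\dots,V_\ell)$ with $z\in\Xi$, $V_j\in T_z\Xi$ and
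$$\sum c_jV_j=0,\qquad \gamma_{V_j}([0,1])\subseteq\Xi\quad(1\le j\le\ell).$$
This is an open subset of a holomorphic vector bundle over $X_\C$, and it has
the same dimension as $\Xi^\ell$. It is connected, as one sees by shrinking
the $V_j$ to zero.

\begin{theorem}\label{bary}
The map
$$E:\mathcal G\to\Xi^\ell,\qquad
(z;V_1,\dots,V_\ell)\mapsto(\Exp V_1,\dots,\Exp V_\ell)$$
is biholomorphic. The first component $m:\Xi^\ell\to\Xi$ of its inverse
extends the barycenter of $X$. For every $K$-invariant convex function $f$ on
$\p$,
\begin{equation}\label{jensen}
f(y(m(z_1,\dots,z_\ell)))\le\sum c_jf(y(z_j)).
\end{equation}
\end{theorem}

\begin{proof}
Let $(z;V_1,\dots,V_\ell)\in\mathcal G$ and $z_j=\Exp V_j$. If $F$ is smooth
and convex along the $\gamma_{V_j}$, then $F(z_j)\ge F(z)+dF(V_j)$. Hence
\begin{equation}\label{jensen2}
F(z)\le\sum c_jF(z_j).
\end{equation}
By Lemma \ref{hess} and approximation this holds for all $F=f\circ y$ as in
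the statement.

We claim that $E$ is proper. Every compact subset of $\Xi$ lies in a compact
set $C=\Xi_r\cap\{\Psi\le c\}$, with $\Psi$ as in Lemma \ref{psi}. Suppose
that all $z_j$ lie in $C$. Taking $F=\|y\|$ in (\ref{jensen2}) we get
$z\in\Xi_r$, and by convexity the segments $\gamma_{V_j}([0,1])$ lie in
$\Xi_r$. Now the same argument applies to $F=\Psi$, and so these segments lie
in $C$. Lemma \ref{speed} proves the claim.

The fibers of $E$ are compact analytic subsets of a Stein manifold, hence
finite. Thus $E$ is a finite branched covering between connected complex
manifolds. We determine its degree over $(o,\dots,o)$. Taking $C=\{o\}$ above,
we see that the only preimage is $(o;0,\dots,0)$. The differential of $E$ at
this point is
$$(U;V_1,\dots,V_\ell)\mapsto(U+V_1,\dots,U+V_\ell),$$
which is invertible because $\sum c_jV_j=0$. So the degree is one, and $E$ is
biholomorphic. The map $m$ extends the barycenter in (H4), since $X$ is
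totally geodesic.
\end{proof}

We record three properties of $m$. By (\ref{jensen}) it maps $\Xi_r^\ell$ into
$\Xi_r$. Being holomorphic, it satisfies
\begin{equation}\label{contract}
d_\Xi(m(z_1,\dots,z_\ell),m(z_1',\dots,z_\ell'))\le\max_jd_\Xi(z_j,z_j').
\end{equation}
Finally, for small $V_j\in T_z\Xi$ we have, locally uniformly in $z$,
\begin{equation}\label{taylor}
\Exp_z^{-1}m(\Exp V_1,\dots,\Exp V_\ell)=\sum c_jV_j+O(\max|V_j|^3).
\end{equation}
Indeed, the linear term is read off from the differential of $E$. There is no
quadratic term because, near $(z,\dots,z)$, the map $m$ commutes with the
geodesic symmetry of $X_\C$ at $z$.

\section{The Dirichlet problem for the complex crown}

We now iterate the barycenter over small neighborhoods in $M$. Harmonic maps
are almost fixed by this iteration, and in $X$ the iteration forgets the
interior values of the map it starts from. The first fact will give uniqueness
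in $\Xi$, and the two together will give existence.

\subsection{Iterated barycenters}
Choose an orthonormal basis $e_1,\dots,e_n$ at every point of $M$; no
continuity is needed. For $\e>0$ let $M_\e$ be the set of points at distance
more than $\e$ from $\partial M$. For $p\in M_\e$ let $p_1,\dots,p_{2n}$ be
the points $\exp_p(\pm\e e_j)$. Let $m$ be the barycenter of $2n$ points with
equal weights. For maps $f:M\to\Xi$ and $h:M\to\R$ define
$$T_\e f(p)=m(f(p_1),\dots,f(p_{2n})),\qquad
P_\e h(p)=\frac1{2n}\sum h(p_j)\qquad(p\in M_\e),$$
and put $T_\e f=f$, $P_\e h=h$ outside $M_\e$. Finally set
$$S_\e=T_\e^{\,J},\qquad J=\lfloor\e^{-5/2}\rfloor .$$
The exponent is chosen so that $J\e^3\to0$ and $J\e^2\to\infty$ as $\e\to0$.

\begin{lemma}\label{fixed}
Let $u:M\to\Xi$ be harmonic and smooth up to the boundary. Then $S_\e u\to u$
uniformly for $d_\Xi$. If $u(M)\subseteq X$, the same holds for $d$.
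\end{lemma}

\begin{proof}
Uniformly in $p\in M_\e$ we have
$$\Exp_{u(p)}^{-1}u(\exp_p(\pm\e e_j))
=\pm\e\,du(e_j)+\tfrac{\e^2}2\nabla du(e_j,e_j)+O(\e^3).$$
As $u$ is harmonic, the mean of these $2n$ vectors is $O(\e^3)$. So
(\ref{taylor}) gives $\sup d_\Xi(T_\e u,u)=O(\e^3)$. By (\ref{contract}) the
operator $T_\e$ does not increase uniform distances, whence
$\sup d_\Xi(S_\e u,u)=O(J\e^3)$. For $d$ use (H4) in place of
(\ref{contract}).
\end{proof}

Call $f:M\to\Xi$ \emph{admissible} if it has relatively compact image and is
continuous at every point of $\partial M$. Let $R:M\to\partial M$ assign to
each point a nearest boundary point. Then $\varphi\circ R$ is admissible for
every continuous $\varphi:\partial M\to\Xi$.

\begin{lemma}\label{realconv}
If $f:M\to X$ is admissible and $\varphi=f|_{\partial M}$, then
$S_\e f\to u_\varphi$ uniformly.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of $M_\e$. Let $v\ge0$ be the smooth
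solution of $\Delta v=-1$ with $v|_{\partial M}=0$. By Taylor's formula,
$P_\e v\le v-\frac{\e^2}{4n}\chi$ for small $\e$. Summation gives
$\frac{\e^2}{4n}\sum_{j<J}P_\e^j\chi\le v$. The terms of this sum decrease
with $j$, since $P_\e\chi\le\chi$. Hence
\begin{equation}\label{exit}
P_\e^J\chi\le\frac{4n\max v}{J\e^2}\longrightarrow0 .
\end{equation}

Given $\delta>0$, choose a smooth $\psi:\partial M\to X$ with
$d(\varphi,\psi)\le\delta$. The function $h=d(f,u_\psi)$ is bounded, and
$h\le2\delta$ outside $M_\e$ for small $\e$. By (H4),
$$d(S_\e f,S_\e u_\psi)\le P_\e^Jh\le2\delta+(\sup h)P_\e^J\chi .$$
Now $S_\e u_\psi\to u_\psi$ by (H1) and Lemma \ref{fixed}, while
$d(u_\psi,u_\varphi)\le\delta$ by (H2). With (\ref{exit}) we conclude that
$\limsup_{\e\to0}\sup_M d(S_\e f,u_\varphi)\le3\delta$.
\end{proof}

\subsection{Continuation along a strip}
For a map $f$ into $\Xi$ we write $f^\zeta(p)=f(p)^\zeta$.

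\begin{prop}\label{cont}
Let $f:M\to\Xi$ be admissible with boundary values $\varphi$. Choose $D$ and
$r$ as in {\rm(\ref{strip})} for the closure of $f(M)$. Then the limit
$$U_\varphi(\zeta,p)=\lim_{\e\to0}S_\e(f^\zeta)(p)\in\Xi_r$$
exists for all $\zeta\in D$ and $p\in M$. It is the holomorphic continuation
of $t\mapsto u_{\varphi^t}(p)$, and so depends only on $\varphi$. For each
$\zeta\in D$ the map $U_\varphi(\zeta,\cdot)$ is a harmonic extension of
$\varphi^\zeta$.
\end{prop}

\begin{proof}
The point $S_\e(f^\zeta)(p)$ arises from finitely many values of $f^\zeta$ by
finitely many applications of $m$. It therefore defines a holomorphic map
$D\to\Xi_r$. For real $\zeta=t$ it converges to $u_{\varphi^t}(p)$ by Lemma
\ref{realconv}. So Lemma \ref{vitali}(ii) gives the limit $U=U_\varphi$.

If $p_j\to p$ in $M$, then $U(t,p_j)\to U(t,p)$ for real $t$. By the same
lemma, $U(\cdot,p_j)\to U(\cdot,p)$ locally uniformly. Hence $U$ is continuous
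on $D\times M$. The identity theorem shows that $U(\zeta,\cdot)=\varphi^\zeta$
on $\partial M$.

We turn to interior smoothness. Embed $X_\C$ as a closed complex submanifold
of a complex vector space, and let $U^a$ be a component of $U$. Let $\chi$ be
a smooth function with compact support in an interior chart of $M$, and put
$$\Phi(\zeta,\xi)=\int_{\R^n}\chi(x)U^a(\zeta,x)e^{-i\langle x,\xi\rangle}dx .$$
This function is holomorphic in $\zeta$. Let $D'\Subset D$ be an open
rectangle containing $[-1,1]$. Then $\Phi$ is bounded on $D'\times\R^n$. By
(H3) there are constants $C_k$ with
$$|\Phi(t,\xi)|\le C_k(1+|\xi|)^{-k}\qquad(t\in[-1,1],\ k\ge0).$$
On a compact subset of $D'$, the harmonic measure of the slit $[-1,1]$ in
$D'\setminus[-1,1]$ is at least some $\kappa>0$. There the two-constants
theorem gives
$$|\Phi(\zeta,\xi)|\le C_k'(1+|\xi|)^{-\kappa k}.$$
Since $\kappa$ does not depend on $k$, Fourier inversion shows that
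$U(\zeta,\cdot)$ is smooth in the interior of $M$, and that all its
derivatives are holomorphic in $\zeta$.

By (\ref{tension}), the value of ${\rm tr}\,\nabla dU(\zeta,\cdot)$ at an
interior point $p$ is now a holomorphic section of $U(\cdot,p)^*T\Xi$ over
$D$. It vanishes on $\R$, and therefore on all of $D$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{dirichlet}
Every continuous map $\varphi:\partial M\to\Xi$ has exactly one harmonic
extension $u_\varphi:M\to\Xi$. It has the following properties.
\begin{enumerate}
\item[(i)] $\sup_Md_\Xi(u_\varphi,u_\psi)\le\sup_{\partial M}d_\Xi(\varphi,\psi)$.
\item[(ii)] Let $S$ be a complex manifold, and let $(s,b)\mapsto\varphi_s(b)$
be a continuous map $S\times\partial M\to\Xi$ which is holomorphic in $s$.
Then $s\mapsto u_{\varphi_s}(p)$ is holomorphic for every $p\in M$.
\end{enumerate}
\end{theorem}

\begin{proof}
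By Proposition \ref{cont},
$$u_\varphi:=U_\varphi(i,\cdot)=\lim_{\e\to0}S_\e(\varphi\circ R)$$
is a harmonic extension of $\varphi$. Assertion (i) follows from
(\ref{contract}). In (ii) the maps $s\mapsto S_\e(\varphi_s\circ R)(p)$ are
holomorphic, and locally on $S$ they take values in one set $\Xi_r$. Their
pointwise limit is holomorphic by Lemma \ref{vitali}(i).

To prove uniqueness, let $u$ be a harmonic extension of $\varphi$ which is
smooth up to the boundary. Then $S_\e u\to u$ by Lemma \ref{fixed}, and
$S_\e u\to u_\varphi$ by Proposition \ref{cont}. Hence $u=u_\varphi$.

Now let $u,u':M\to\Xi$ be arbitrary harmonic extensions of $\varphi$. For
small $\delta$ the closure of $M_\delta$ is a compact connected manifold with
smooth boundary, on which $u$ and $u'$ are smooth. We apply the previous case
and (i) to this manifold and get
$$\sup_{M_\delta}d_\Xi(u,u')\le\sup_{\partial M_\delta}d_\Xi(u,u').$$
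The right hand side tends to $0$ with $\delta$. Thus $u=u'$.
\end{proof}

\begin{remark}
No boundary point can be added to $\Omega$ along with its negative. Let
$Y\in\partial\Omega$, say $|\alpha(Y)|=\pi/2$, and let $0\ne Z\in\p_\alpha$.
Then $\cos(\ad Y)Z=0$. By (\ref{killing}) the group $\exp(\R Z)$ fixes both
points $\exp(\pm iY).o$. Therefore
$$[-1,1]\ni t\mapsto\exp(sZ)\exp(itY).o\qquad(s\in\R)$$
is a family of harmonic maps with the same boundary values. They map the open
interval into $\Xi$, and their values at $t=0$ fill a whole geodesic of $X$.
We make no claim about invariant domains which are not of the form
$G\exp(i\Omega').o$.
\end{remark}

\section{The complex convexity theorem for harmonic maps}

The inclusion $\subseteq$ in (\ref{main}) comes from the maximum principle.
For the opposite inclusion we separate the cases $n=1$ and $n\ge2$. The first
one rests on a description of the Iwasawa projection as a limit of solutions
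of the Dirichlet problem.

For $z_0,z_1\in\Xi$ let $s\mapsto z_0\#_sz_1$, $0\le s\le1$, be the unique
geodesic in $\Xi$ from $z_0$ to $z_1$. It is given by Theorem \ref{dirichlet}
with $M=[0,1]$. Let $\log\tilde a^-$ be the Iwasawa projection for the
opposite group $\bar N=\theta(N)$. Fix a regular $H\in\a^+$ and put
$a_T=\exp(TH)$.

\begin{lemma}\label{iwasawa}
For $z_0,z_1\in\Xi$ and $0<s<1$,
$$\lim_{T\to\infty}a_{-sT}.(z_0\#_s\,a_T.z_1)
=\exp\big((1-s)\log\tilde a(z_0)+s\log\tilde a^-(z_1)\big).o .$$
\end{lemma}

\begin{proof}
Replace $z_j$ by $z_j^\zeta$, with $D$ and $r$ as in (\ref{strip}). Both sides
become holomorphic in $\zeta\in D$, and the expression under the limit stays
in $\Xi_r$ by Lemma \ref{hess}. In view of Lemma \ref{vitali}(ii) we may thus
assume that $z_0,z_1\in X$.

Write $z_0=n_0b_0.o$ and $z_1=n_1b_1.o$ with $n_0\in N$, $n_1\in\bar N$ and
$b_0,b_1\in A$. Put $s'=1-s$ and
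$$g_T=(a_{-sT}n_0a_{sT})(a_{s'T}n_1a_{-s'T}).$$
Then $g_T\to{\bf 1}$, and
\begin{align*}
d(g_Ta_{-sT}b_0.o,\ a_{-sT}.z_0)&=d(a_Tn_1a_{-T}b_0.o,\ b_0.o)\longrightarrow0,\\
d(g_Ta_{s'T}b_1.o,\ a_{s'T}.z_1)&=d(a_{-T}n_0a_T.z_1,\ z_1)\longrightarrow0 .
\end{align*}
By (H2), the distance from $(a_{-sT}.z_0)\#_s(a_{s'T}.z_1)$ to
$$g_T.\big((a_{-sT}b_0.o)\#_s(a_{s'T}b_1.o)\big)=g_Tb_0^{s'}b_1^s.o$$
tends to zero. This is the assertion.
\end{proof}

\begin{theorem}\label{convex}
Let $p$ be an interior point of $M$, let $\eta:\partial M\to\Omega\cap\a^+$ be
continuous, and put $\bar\eta=\int\eta\,d\nu_p$. As $\varphi$ ranges over the
continuous maps $\partial M\to\Xi$ with $y\circ\varphi=\eta$, the points
$y(u_\varphi(p))$ form a dense subset of $\a^+\cap\conv(\W.\bar\eta)$.
\end{theorem}

\begin{proof}
Let $L\in\a^+$. By (\ref{kostant}) and Lemma \ref{hess}, $B(y,L)$ is a uniform
limit of smooth convex functions on $\Xi$. Hence $B(y\circ u_\varphi,L)$ is
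subharmonic, and $B(y(u_\varphi(p)),L)\le B(\bar\eta,L)$. This proves
$y(u_\varphi(p))\preceq\bar\eta$.

Conversely, let $Y=\sum_{w\in\W}c_w\,w.\bar\eta$ be a convex combination which
lies in $\a^+$.

Suppose first that $n=1$. We may take $M=[0,1]$ and $p=s$, so that
$\bar\eta=(1-s)\eta(0)+s\eta(1)$. Apply the theorem (\ref{cct}) of Kr\"otz and
Otto to $N$ and to $\bar N$. It provides $z_j\in K\exp(i\eta(j)).o$ with
$$\Im\log\tilde a(z_0)=\sum c_w\,w.\eta(0),\qquad
\Im\log\tilde a^-(z_1)=\sum c_w\,w.\eta(1).$$
As $y$ is $G$-invariant, Lemma \ref{iwasawa} gives $y(z_0\#_s\,a_T.z_1)\to Y$.

Now suppose that $n\ge2$. Then $\nu_p$ has no atoms. By Lyapunov's convexity
theorem there is a Borel partition $\partial M=\bigcup_w E_w$ with
$\int_{E_w}\eta\,d\nu_p=c_w\bar\eta$. Let $k:\partial M\to K$ be a step
function which represents $w$ on $E_w$. Then $\Ad(k)\eta$ takes values in $\a$
and has integral $Y$. Since $K=\exp\k$, there are continuous maps
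$k_j:\partial M\to K$ which converge to $k$ almost everywhere. Put
$$\varphi_j=\exp(i\Ad(k_j)\eta).o ,$$
so that $y\circ\varphi_j=\eta$. Let $Y_j$ be the orthogonal projection of
$\Ad(k_j)\eta$ to $\a$. For $t\in\R$ the harmonic extension of $\exp(tY_j).o$
lies in the flat $A.o$, and its value at $p$ is $\exp(t\int Y_j\,d\nu_p).o$.
Both $Y_j$ and $\Ad(k_j)\eta$ converge boundedly to $\Ad(k)\eta$ almost
everywhere. So (H2) yields
$$U_{\varphi_j}(t,p)\longrightarrow\exp(tY).o\qquad(t\in\R).$$
The $\varphi_j$ take values in one compact set, and thus Lemma
\ref{vitali}(ii) applies. At $\zeta=i$ it gives
$u_{\varphi_j}(p)\to\exp(iY).o$.
\end{proof}

\begin{remark}
Take $z_1=o$ in Lemma \ref{iwasawa}, and take $s$ so close to $1$ that
$(1-s)\Im\log\tilde a(z_0)\in\Omega$. The first paragraph of the preceding
proof, which does not use (\ref{cct}), then gives
$\Im\log\tilde a(z_0)\in\conv(\W.y(z_0))$. This is the theorem of \cite{GK}.
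\end{remark}

\section{The Dirichlet problem for pseudo-Riemannian symmetric spaces}

Uniqueness lets us descend from $\Xi$ to the fixed point set of an involution.

Let $\sigma$ be an involution of $\g$ which commutes with $\theta$. We denote
its eigenspaces by superscripts $\pm$. Let $G'\subseteq G_\C$ be the analytic
subgroup with Lie algebra $\g^++i\g^-$. Then $X'=G'.o$ is a totally geodesic
real form of $X_\C$. It is a pseudo-Riemannian symmetric space of signature
$(\dim\p^+,\dim\p^-)$. Up to coverings every semisimple symmetric space arises
in this way, with $X$ as its Riemannian dual. Define the domain
$$\Xi'=\exp(\p^+)\exp\big(i(\p^-\cap\hat\Omega)\big).o\subseteq X'.$$

For example, let $X$ be real hyperbolic space. Then $X'$ is the component
through $o$ of a quadric $x_0^2-|x'|^2+|x''|^2=1$, where $x'\in\p^+$ and
$x''\in\p^-$, and
$$\Xi'=\{x\in X':x_0>|x'|\}.$$
This is the open hemisphere if $\p^+=0$, and the static patch of de Sitter
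space if $\dim\p^+=1$. If $\dim\p^-=1$, it is the Cauchy development of a
totally geodesic spacelike hyperplane in anti-de Sitter space.

\begin{theorem}
Every continuous map $\varphi:\partial M\to\Xi'$ has exactly one harmonic
extension $u:M\to\Xi'$. For each interior point $p$ it satisfies
$$y(u(p))\in\conv\Big(\W.\int_{\partial M}y\circ\varphi\ d\nu_p\Big).$$
\end{theorem}

\begin{proof}
The antilinear extension of $\sigma$ lifts to $G_\C$ and induces an involution
$\tau$ of $X_\C$ which preserves $\nabla$. Each point of $\Xi$ is uniquely of
the form $\exp(Z)\exp(iY).o$ with $Z\in\p$ and $Y\in\hat\Omega$. In these
coordinates $\tau$ is given by $(Z,Y)\mapsto(\sigma Z,-\sigma Y)$. Hence
$\tau$ preserves $\Xi$, and its fixed point set there is $\Xi'$.

The map $\tau\circ u_\varphi$ is a harmonic extension of $\varphi$ with values
in $\Xi$. By Theorem \ref{dirichlet} it equals $u_\varphi$, and so
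$u_\varphi(M)\subseteq\Xi'$. Since $X'$ is totally geodesic, a map into $X'$
is harmonic if and only if it is harmonic as a map into $X_\C$. The assertions
now follow from Theorems \ref{dirichlet} and \ref{convex}.
\end{proof}

\end{document}
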